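# Exact $d$-Wave Superfluid Ground States of the $t$-$J$-$V$-$W$ Hamiltonian on a Lattice of Plaquettes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules in an optical lattice realize the $t$-$J$-$V$-$W$ Hamiltonian, for which $d$-wave superfluidity has been predicted from second-order perturbation theory in the coupling between square plaquettes. We show that, for a suitable finite-range pattern of tunneling amplitudes, the ground state can be found exactly at any strength of the interplaquette tunneling. The Hamiltonian contains only single-molecule tunneling, site energies, and dipolar exchange and repulsion within plaquettes. At appropriate sublattice populations its ground state is unique and has $d$-wave off-diagonal long-range order, which we compute in closed form. For a square array with a small overlap parameter, we also prove a single-molecule gap, a spin gap, and a nonzero superfluid stiffness, all uniform in the system size. A variant built from bonds covers an open set of anisotropic interactions that includes pure $XX$ exchange. The solution requires engineered tunneling and omits dipolar interactions between plaquettes.

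## I. Introduction

Whether the doped $t$-$J$ Hamiltonian is a $d$-wave superconductor is a long-standing question, and in two dimensions the strongest evidence is numerical [1]. Polar molecules offer an experimental approach to it. They realize the more general $t$-$J$-$V$-$W$ Hamiltonian, whose interactions can be tuned independently of the tunneling [2]. The spin dynamics of this model have now been observed [3], and simulations of chains show an enlarged superfluid region [2,4].

For two dimensions, Kuns, Rey, and Gorshkov [5] applied the weakly coupled plaquette approach of Refs. [6]. They reduced the model to an $XXZ$ magnet at second order in the interplaquette couplings and identified its easy-plane phase with a $d$-wave superfluid. This treatment needs weak coupling, and it does not control the effect of the neglected terms on long-range order.

Rigorous results on off-diagonal long-range order [7] have mostly concerned other Hamiltonians. The $\eta$-paired states are ground states of models with pair hopping or correlated hopping [8]. The attractive Hubbard model has $s$-wave order on lattices with unequal sublattices [9], and a recent preprint extends this to hypercubic lattices at half filling and strong coupling [10]. Tanaka found exact paired states, including $d$-wave ones, for interactions tailored to the pair wave function [11,12]. The model of Ref. [11], for example, contains correlated hopping and pair hopping, and its single-particle gap was left open. Exact stiffnesses are known for interactions projected onto flat bands [13]. Closer to our setting, $t$-$J$ models without tunneling between two sublattices or layers have been studied by an asymptotic BCS analysis [14] and numerically [15].

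In this paper, we construct exact $d$-wave superfluid ground states within the $t$-$J$-$V$-$W$ family itself. The interactions inside each plaquette have the dipolar form used in Ref. [5], with antiferromagnetic exchange and a repulsive or vanishing $V$. We change the pattern of tunneling and make no expansion in its strength. To our knowledge, this is the first exactly solved $t$-$J$ model with only ordinary tunneling and two-site density and exchange interactions for which $d$-wave long-range order, a pairing gap, and a stiffness are all proved.

The construction combines three earlier ideas. Brandt and Giesekus [16] and Tasaki [17] wrote hardcore tunneling as a sum of positive terms on overlapping cells and obtained resonating-valence-bond ground states. Overlapping cells also force the alignment of spins in flat-band ferromagnets [18]. Finally, an aligned pseudospin is a pair condensate, as in $\eta$ pairing [7,8]. The new ingredient is an identity among plaquette eigenstates that allows all three to operate in one $t$-$J$ Hamiltonian.

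Section II defines the Hamiltonian. In Sec. III, we solve a single plaquette, a single cell, and the full lattice, and we compute the pair correlations. Section IV treats the gaps and the stiffness. In Sec. V, we consider anisotropic interactions and interplaquette repulsion, and we conclude in Sec. VI. Appendix A gives the single-plaquette spectrum, and Appendices B and C prove the results of Sec. IV.

## II. The $t$-$J$-$V$-$W$ Hamiltonian

Let $c^\dagger_{r\sigma}$ create a hardcore fermionic molecule with effective spin $\sigma$ on site $r$. Operators on different sites anticommute. On one site, $c^\dagger_{r\sigma}c^\dagger_{r\sigma'}=0$ and $c_{r\sigma}c^\dagger_{r\sigma'}=\delta_{\sigma\sigma'}(1-n_r)$. Including site energies, the Hamiltonian is [2,5]

$$
\begin{aligned}
H={}&-\sum_{r\neq r',\sigma}t_{rr'}c^\dagger_{r\sigma}c_{r'\sigma}+\sum_r\epsilon_rn_r\\
&+\sum_{r<r'}g_{rr'}\Big[\frac{J_\perp}{2}(S^+_rS^-_{r'}+S^-_rS^+_{r'})+J_zS^z_rS^z_{r'}+Vn_rn_{r'}+W(n_rS^z_{r'}+n_{r'}S^z_r)\Big].
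\end{aligned}\tag{1}
$$

We take $g_{rr'}=1$ on the edges of a plaquette, $g_{rr'}=\kappa\equiv1/(2\sqrt2)$ on its diagonals, and $g_{rr'}=0$ between plaquettes. Until Sec. V, we set $J_\perp=J_z=J$ and $W=0$.

Number the sites of each plaquette 1 to 4 around its boundary. Sites 1 and 3 belong to sublattice $X$, and sites 2 and 4 to sublattice $Y$. With $n_X=n_1+n_3$ and $n_Y=n_2+n_4$, the single-plaquette Hamiltonian is

$$
h=\sum_{r<r'}g_{rr'}(J\,\mathbf S_r\cdot\mathbf S_{r'}+Vn_rn_{r'})-t\sum_\sigma(c^\dagger_{1\sigma}c_{3\sigma}+c^\dagger_{2\sigma}c_{4\sigma}+\text{H.c.})+\epsilon_Xn_X+\epsilon_Yn_Y+\epsilon_0. \tag{2}
$$

The constants $\epsilon_X$, $\epsilon_Y$, and $\epsilon_0$ are given in Eq. (A1). We assume

$$
J>0,\qquad 0\le V<\tfrac34J,\qquad t>\tfrac{\kappa}{2}\left(\tfrac34J-V\right). \tag{3}
$$

Any $t\ge J/7$ meets the last condition.

To couple the $M$ plaquettes, labeled by $R$, we cover them with $K$ overlapping sets called *cells*, labeled by $\alpha$. A plaquette is *private* if it lies in only one cell and *shared* otherwise. We require that each cell have at least three private plaquettes and that any two cells be joined by a chain of overlapping cells. The weight $\lambda_{\alpha R}$ is 1 on the private plaquettes of $\alpha$, any nonzero real number on its shared plaquettes, and zero elsewhere. The arrangement may be a stack, a plane, or a three-dimensional lattice.

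Our main example is the *square array*. This is a periodic $3L\times3L$ square lattice of identically oriented plaquettes, with $L\ge6$. Its cells are the $4\times4$ blocks with corners at $(3i,3j)$. Each cell has four private plaquettes and twelve shared ones of weight $\lambda$, and it overlaps eight other cells. Here $K=L^2$ and $M=9L^2$.

On each plaquette let $u_\sigma=c_{1\sigma}-c_{3\sigma}$ and $v_\sigma=c_{2\sigma}-c_{4\sigma}$, and define

$$
A_{\alpha\sigma}=\sum_R\lambda_{\alpha R}v_{R\sigma},\qquad B_{\alpha\sigma}=\sum_R\lambda_{\alpha R}u_{R\sigma}. \tag{4}
$$

The Hamiltonian that we solve is

$$
H=\sum_Rh_R+\sum_{\alpha,\sigma}\left(t'_YA_{\alpha\sigma}A^\dagger_{\alpha\sigma}+t'_XB^\dagger_{\alpha\sigma}B_{\alpha\sigma}\right), \tag{5}
$$

with arbitrary $t'_X,t'_Y>0$. The part of Eq. (5) that connects different plaquettes is

$$
\sum_{\alpha,\sigma}\sum_{R\ne R'}\lambda_{\alpha R}\lambda_{\alpha R'}\left(t'_Xu^\dagger_{R\sigma}u_{R'\sigma}-t'_Yv^\dagger_{R\sigma}v_{R'\sigma}\right),
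$$

which is real, spin-independent tunneling of single molecules. The terms with $R=R'$ shift the site energies and the tunneling along the diagonals. Thus Eq. (5) has the form of Eq. (1), up to a constant.

No molecule tunnels between the sublattices, so their populations $N_X$ and $N_Y$ are conserved. At fixed populations, the values of $\epsilon_X$ and $\epsilon_Y$ do not affect the eigenstates. We write $Q=N_Y-N_X$.

## III. Analysis of the Ground States

### A. Single-Plaquette Analysis

The singlet and $d$-wave pair creation operators are, as in Ref. [5],

$$
s^\dagger_{rr'}=\frac{c^\dagger_{r\uparrow}c^\dagger_{r'\downarrow}-c^\dagger_{r\downarrow}c^\dagger_{r'\uparrow}}{\sqrt2},\qquad
\Delta^\dagger_d=\tfrac12\left(s^\dagger_{12}+s^\dagger_{34}-s^\dagger_{14}-s^\dagger_{23}\right). \tag{6}
$$

Appendix A shows that, under Eq. (3), $h\ge0$ and its zero-energy space is spanned by the four orthonormal states

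$$
\begin{aligned}
|2\rangle&=\tfrac12\left(s^\dagger_{12}+s^\dagger_{23}+s^\dagger_{34}+s^\dagger_{14}\right)|0\rangle,\\
|3\sigma\rangle&=\sqrt{2/3}\;v^\dagger_\sigma|2\rangle,\\
|4\rangle&=\tfrac1{\sqrt3}\left(s^\dagger_{12}s^\dagger_{34}-s^\dagger_{14}s^\dagger_{23}\right)|0\rangle.
\end{aligned}\tag{7}
$$

We denote the gap above them by $\Delta_h$. The states $|2\rangle$ and $|4\rangle$ are the familiar $s$-wave and $d$-wave plaquette singlets [19]. Appendix A also shows that

$$
\begin{aligned}
&v^\dagger_\sigma|2\rangle=\sqrt{3/2}\,|3\sigma\rangle,&&v^\dagger_\sigma|3\sigma'\rangle=v^\dagger_\sigma|4\rangle=0,\\
&u_\uparrow|4\rangle=|3{\downarrow}\rangle,\quad u_\downarrow|4\rangle=-|3{\uparrow}\rangle,&&u_\sigma|3\sigma'\rangle=u_\sigma|2\rangle=0,\\
&\Delta^\dagger_d|2\rangle=\tfrac{\sqrt3}{2}|4\rangle,&&\Delta^\dagger_d|3\sigma\rangle=\Delta^\dagger_d|4\rangle=0.
\end{aligned}\tag{8}
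$$

The first two lines are the identity on which the solution rests. Adding a molecule to $|2\rangle$ on one diagonal gives the same doublet as removing a molecule from $|4\rangle$ on the other.

We call a plaquette in $|3\sigma\rangle$ *odd*. A plaquette in $|a\rangle$, with $a\in\{2,4\}$, is *even*, and $a$ is its *pseudospin*. Let $\mathcal C$ be the subspace in which every plaquette lies in the span of Eq. (7). In $\mathcal C$, the number of odd plaquettes equals $Q$. Define

$$
f_{R\sigma a}=|3\sigma\rangle\langle a|_R,\qquad F_{\alpha\sigma a}=\sum_R\lambda_{\alpha R}f_{R\sigma a}. \tag{9}
$$

The operators $f$ anticommute on different plaquettes, and the product of two of them on one plaquette is zero. Hence all the $F$ anticommute with one another. Every term in Eq. (5) is nonnegative, so Eq. (8) gives

$$
H\Phi=0\quad\Longleftrightarrow\quad\Phi\in\mathcal C\ \text{ and }\ F_{\alpha\sigma a}\Phi=0\ \text{ for all }\alpha,\sigma,a. \tag{10}
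$$

### B. Single-Cell Analysis

Let $\pi_{RR'}$ be the unitary that exchanges the contents of two plaquettes site by site. Let $U_{RR'}$ act as $\pi_{RR'}$ when both plaquettes are even and as the identity otherwise.

**Lemma.** *Take a set of $\ell\ge3$ plaquettes with nonzero weights $\lambda_R$. Suppose that $\Phi\in\mathcal C$ is annihilated by the four operators $F_{\sigma a}=\sum_R\lambda_Rf_{R\sigma a}$. Then $\Phi$ has no component with fewer than two odd plaquettes in the set. Its component with exactly two is invariant under every $U_{RR'}$ in the set. If the weights are equal, this component is invariant under every $\pi_{RR'}$.*

*Proof.* Each $F_{\sigma a}$ raises the number $k$ of odd plaquettes in the set by one, so we may fix $k$. First let all weights be 1. Let $\chi_{RR'}$ project onto states in which exactly one of $R$ and $R'$ is odd.

In $\sum_{\sigma,a}F^\dagger_{\sigma a}F_{\sigma a}$, the terms on a single plaquette add up to $2(\ell-k)$. The terms on a pair of plaquettes add up to $-\chi_{RR'}\pi_{RR'}$. Since $\sum_{R<R'}\chi_{RR'}=k(\ell-k)$,

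$$
\sum_{\sigma,a}F^\dagger_{\sigma a}F_{\sigma a}=(2-k)(\ell-k)+\sum_{R<R'}\chi_{RR'}(1-\pi_{RR'}). \tag{11}
$$

Each term of the last sum is nonnegative, which excludes $k<2$. For $k=2$, the state must be unchanged whenever an odd plaquette is exchanged with an even one. An exchange of two even plaquettes is a product of three such moves, with an odd plaquette as the intermediate. The same holds with even and odd interchanged. The state is therefore invariant under all $\pi_{RR'}$ and all $U_{RR'}$.

For general weights, conjugate by the invertible operator that multiplies each configuration by $\prod_{R\text{ odd}}\lambda_R$. This reduces the weights to 1 and commutes with $k$ and with every $U_{RR'}$. ∎

### C. Ground States of the Full Lattice

Let $P=M-2K$.

**Result 1.** *For each $m=0,\dots,P$, the Hamiltonian (5) has a unique ground state with $N_X=M+m$ and $N_Y=M+m+2K$. It has zero energy and is the spin singlet*

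$$
|\Psi_m\rangle\propto\Big(\sum_R\Delta^\dagger_{d,R}\Big)^m\prod_\alpha A^\dagger_{\alpha\uparrow}A^\dagger_{\alpha\downarrow}\prod_R|2\rangle_R. \tag{12}
$$

*Proof.* For existence, consider

$$
\Psi(z)=\prod_\alpha F_{\alpha\uparrow2}F_{\alpha\downarrow2}\,\phi(z),\qquad\phi(z)=\prod_R\big(|2\rangle+z|4\rangle\big)_R.
$$

Because the $F$ anticommute, $F_{\alpha\sigma2}\Psi(z)=0$. The product state satisfies $F_{\alpha\sigma4}\phi(z)=zF_{\alpha\sigma2}\phi(z)$. Moving $F_{\alpha\sigma4}$ through the product therefore gives $F_{\alpha\sigma4}\Psi(z)=0$ as well.

By Eq. (10), the coefficient of each power $z^m$ has zero energy. By Eq. (8), this coefficient is proportional to Eq. (12). It is nonzero because its component with no odd shared plaquette is nonzero.

For uniqueness, let $\Phi\ne0$ have zero energy and $Q=2K$. Write $F=F^{\rm p}+F^{\rm s}$ for the private and shared parts of each $F$. The operator $F^{\rm p}$ preserves the number of odd shared plaquettes, while $F^{\rm s}$ raises it. The nonzero component of $\Phi$ with the fewest odd shared plaquettes is thus annihilated by every $F^{\rm p}$.

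By the Lemma, this component has at least two odd private plaquettes in each cell. There are only $2K$ odd plaquettes in all. The component therefore equals $\Gamma\Phi$, where $\Gamma$ projects onto states with exactly two odd private plaquettes per cell and no odd shared plaquette. In particular, the map $\Phi\mapsto\Gamma\Phi$ is injective on these zero-energy states.

The Lemma also shows that $\Gamma\Phi$ is symmetric under permutations of the private plaquettes of each cell. The two odd plaquettes are thus spread uniformly over the private positions and, being fermions, form a singlet.

Now apply the Lemma to $\Phi$ on a whole cell. It shows that $\Gamma\Phi$ is invariant under all $U_{RR'}$ in that cell. Every shared plaquette is even in $\Gamma\Phi$ and the cells are connected, so the $P$ pseudospins are in a totally symmetric state. There is one such state with $m$ plaquettes in $|4\rangle$. ∎

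### D. Pair Correlations

For each arrangement of the odd plaquettes in $\Psi_m$, the $P$ even plaquettes are in the symmetric state with $m$ of them in $|4\rangle$. The amplitude of the arrangement does not depend on $m$.

Let $w_{RR'}$ be the probability that two distinct plaquettes $R$ and $R'$ are both even. In the symmetric state, the expectation of $|4\rangle\langle2|_R\,|2\rangle\langle4|_{R'}$ is $m(P-m)/[P(P-1)]$. Equation (8) then gives

$$
\langle\Delta^\dagger_{d,R}\Delta_{d,R'}\rangle=\frac34\,\frac{m(P-m)}{P(P-1)}\,w_{RR'}. \tag{13}
$$

Since $\sum_{R\ne R'}w_{RR'}=P(P-1)$, we obtain

$$
\sum_{R\ne R'}\langle\Delta^\dagger_{d,R}\Delta_{d,R'}\rangle=\frac34\,m(P-m). \tag{14}
$$

This is exact at every size and is independent of $J$, $V$, $t$, $t'_X$, $t'_Y$, and the weights. For a periodic arrangement of cells, it establishes off-diagonal long-range order whenever $\nu=m/P$ is held between 0 and 1.

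The square array has $(20+14\nu)/9$ molecules per plaquette, and Eq. (14) divided by $M^2$ equals $\frac{49}{108}\nu(1-\nu)$. At three molecules per plaquette, the filling studied in Ref. [5], this is $49/432$.

The order also holds pointwise. At most two of the four private plaquettes of a cell are odd, and $\Psi_m$ is symmetric among the four. For private plaquettes of different cells, $w_{RR'}\ge1/4$, so

$$
\langle\Delta^\dagger_{d,R}\Delta_{d,R'}\rangle\ge\tfrac3{16}\nu(1-\nu) \tag{15}
$$

at every separation.

To identify the pairing symmetry, we use $\langle4|s^\dagger_e|2\rangle=\frac{\sqrt3}{4}\eta_e$. Here $\eta_e=+1$ for the bonds $e=12,34$, $\eta_e=-1$ for $e=14,23$, and $\eta_e=0$ for the diagonals. For bonds in different plaquettes,

$$
\langle s^\dagger_{e,R}\,s_{e',R'}\rangle=\tfrac14\eta_e\eta_{e'}\langle\Delta^\dagger_{d,R}\Delta_{d,R'}\rangle, \tag{16}
$$

which is a pure $d_{x^2-y^2}$ form factor. A rotation by $\pi/2$ exchanges $X$ and $Y$ and is not a symmetry of Eq. (5). The square array is, however, invariant under reflections in both diagonals of a cell. The operator $\sum_R\Delta_{d,R}$ is odd under both, so symmetry distinguishes this condensate from an $s$-wave one.

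## IV. Analysis of the Gaps and the Stiffness

Long-range order in a degenerate family of states does not by itself show that the pairs are bound or that they carry a supercurrent. We now establish both properties for the square array with $0<\lambda\le1/50$. This bound on $\lambda$ is not optimized, and $t'_X$ and $t'_Y$ remain arbitrary. The relevant energy scale is

$$
\mathcal E=\min(t'_X,t'_Y,\Delta_h).
$$

### A. Single-Molecule and Spin Gaps

**Result 2.** *There is a numerical constant $c_1>0$ with the following property. Put $\gamma=c_1\mathcal E$ and*

$$
H_\gamma=H+\gamma(Q-2K). \tag{17}
$$

*Then the states $\Psi_m$ span the ground space of $H_\gamma$ in the entire Fock space. Every state with an odd number of molecules has mean energy at least $\gamma$. So does every state orthogonal to the spin singlets.*

The added term only changes the energy offset between the sublattices. Result 2 thus shows that the value $Q=2K$ need not be imposed by hand.

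The main difficulty in the proof is that pseudospin waves have arbitrarily low energy. In Appendix B, we bound $H$ from below with the help of an auxiliary Hamiltonian that assigns no energy to these waves and has a gap to everything else.

### B. Superfluid Stiffness

We thread a flux $\theta$ through the torus by multiplying the tunneling amplitudes across the seam between plaquette columns $3L-1$ and $3L\equiv0$ by $e^{\pm i\theta}$. Let $E_m(\theta)$ be the lowest energy at the populations of Result 1.

**Result 3.** *There is a constant $c_2>0$, depending only on $\lambda$, such that for all $L\ge6$, $m$, and $\theta$,*

$$
E_m(\theta)\ge c_2\,\mathcal E\,\nu(1-\nu)\sin^2\theta,\qquad E_m(0)=E_m(\pi)=0. \tag{18}
$$

The equalities follow from Result 1, because $\theta=\pi$ only reverses the signs of some shared weights. The inequality is proved in Appendix C.

For $0<\nu<1$, the energy therefore has minima spaced by $\pi$, as expected for a condensate of pairs [20]. The barriers between them do not vanish as $L\to\infty$, and neither does the stiffness $E_m''(0)$. At fixed $\lambda$ and weak tunneling, the bounds on the gap and the stiffness are linear in the interplaquette tunneling. In Ref. [5], pairs move only at second order.

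## V. Analysis of the Effects of $J_z$, $W$, and Interplaquette Repulsion

### A. Anisotropic Interactions

The only properties of a plaquette used above are its four-dimensional zero-energy space and the structure of Eq. (8). A single bond with sites $x\in X$ and $y\in Y$ has the same properties for anisotropic interactions.

Give the bond the full interaction of Eq. (1) with $g_{xy}=1$, no tunneling between $x$ and $y$, and the site energy $\epsilon_x=J_\perp/2+J_z/4-V$. The states $|0\rangle$, $c^\dagger_{y\sigma}|0\rangle$, and $s^\dagger_{xy}|0\rangle$ then have zero energy. The remaining energies are $\epsilon_x$, $J_\perp$, and $(J_\perp+J_z)/2\pm W$. They are positive when

$$
J_\perp>0,\qquad|W|<\tfrac12(J_\perp+J_z),\qquad V<\tfrac12J_\perp+\tfrac14J_z. \tag{19}
$$

Replace each plaquette $R$ by such a bond, and take $v=c_y$ and $u=\eta_Rc_x$ with any signs $\eta_R=\pm1$. Equation (8) then holds with different nonzero constants. The states $|0\rangle$, $c^\dagger_{y\sigma}|0\rangle$, and $\eta_Rs^\dagger_{xy}|0\rangle$ take the places of $|2\rangle$, $|3\sigma\rangle$, and $|4\rangle$, and $\eta_Rs^\dagger_{xy}$ takes the place of $\Delta^\dagger_d$.

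Results 1–3 follow by the same proofs, with $N_X=m$ and $N_Y=m+2K$. The factor $3/4$ in Eqs. (13) and (14) becomes 1. The open set (19) includes the $t$-$J_\perp$ Hamiltonian, $J_z=V=W=0$. Opposite signs $\eta_R$ on horizontal and vertical bonds give a $d$-wave pattern, although here the pattern is imposed through the signs of the tunneling.

### B. Interplaquette Repulsion

All the states $\Psi_m$ have the same energy, so the compressibility is infinite. In this respect our solution resembles the isotropic ferromagnetic point of the $XXZ$ model, which in Ref. [5] lies between the superfluid and phase separation.

Consider adding a weak repulsion $V'_{rr'}n_rn_{r'}$ between sites in different plaquettes $R$ and $R'$. The mean occupation of a site is $1/2$ in $|2\rangle$ and 1 in $|4\rangle$. The first-order energy shift is therefore a quadratic polynomial in $m$, with leading term

$$
\frac{V'_{rr'}w_{RR'}}{4P(P-1)}\,m^2. \tag{20}
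$$

Repulsion thus makes the energy convex in the number of pairs, which points toward a compressible superfluid. This is a first-order statement only. We have not proved that the long-range order survives the perturbation.

## VI. Conclusions

We have found a family of $t$-$J$-$V$-$W$ Hamiltonians on coupled plaquettes with exact $d$-wave condensates as ground states. The wave function, its uniqueness, and the order parameter are obtained for every strength of the interplaquette tunneling and throughout the interaction range (3). For the square array with $0<\lambda\le1/50$, the condensate also has a single-molecule gap, a spin gap, and a nonzero stiffness. The $d$-wave superfluid, previously inferred in this family from perturbation theory, therefore occurs in it exactly.

These results do not prove the phase diagram of Ref. [5], whose nearest-neighbor tunneling differs from ours. Tunneling between two sets of sites can be suppressed by an energy offset, as has been done with atoms [21]. Equation (5), however, also requires amplitudes of both signs across a whole cell, matched site energies, and negligible interactions between plaquettes. We have not designed an optical potential that provides them. Two natural next steps are to find smaller cells with the same properties and to prove stability against the dipolar tails.

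## Appendix A: Single-Plaquette States and Energies

Define $V_1=V-J/4$, $V_2=\kappa(V+J/4)$, and $e_0=2t+V_2$, and choose

$$
\epsilon_X=J-2V-V_2-t,\qquad\epsilon_Y=-V_1-V_2-t,\qquad\epsilon_0=2V_1+2e_0. \tag{A1}
$$

With $\mathbf S_X=\mathbf S_1+\mathbf S_3$ and $\mathbf S_Y=\mathbf S_2+\mathbf S_4$, Eq. (2) becomes

$$
h=J\left(\mathbf S_X\cdot\mathbf S_Y+\tfrac14n_Xn_Y+\tfrac12n_X\right)+V_1(n_X-1)(n_Y-2)+h_X+h_Y. \tag{A2}
$$

Each of $h_X$ and $h_Y$ acts on one diagonal. Its eigenvalue is $e_0$ on the empty diagonal. For one molecule, it is 0 in the symmetric orbital and $2t$ in the antisymmetric orbital. For two molecules, it is 0 in the triplet (T) and $-\kappa J$ in the singlet (S).

All terms of Eq. (A2) commute. For spins $S_<\le S_>$, the lowest value of $\mathbf S_X\cdot\mathbf S_Y$ is $-S_<(S_>+1)$, reached only at total spin $S_>-S_<$. Table I follows.

**TABLE I.** Lowest eigenvalue of $h$ for given states of the two diagonals. The labels 0 and 1 give the number of molecules.

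| $X\backslash Y$ | 0 | 1 | T | S |
|---|---|---|---|---|
| 0 | $2e_0+2V_1$ | $e_0+V_1$ | $e_0$ | $e_0-\kappa J$ |
| 1 | $e_0+J/2$ | $0$ | $0$ | $(1-\kappa)J$ |
| T | $e_0+J-2V_1$ | $J/2-V_1$ | $0$ | $(2-\kappa)J$ |
| S | $e_0+(1-\kappa)J-2V_1$ | $(\frac32-\kappa)J-V_1$ | $(2-\kappa)J$ | $2(1-\kappa)J$ |

Equation (3) says that $-J/4\le V_1<J/2$ and $e_0>\kappa J>J/4$. Every entry other than the three zeros is then positive. The zeros correspond to a singlet, a doublet, and a singlet, with each singly occupied diagonal in its symmetric orbital.

To identify these states, we use the overlaps

$$
\langle0|s_{34}s_{12}\,s^\dagger_{14}s^\dagger_{23}|0\rangle=-\tfrac12,\qquad
\langle0|s_{14}c_{2\sigma}\,c^\dagger_{4\sigma}s^\dagger_{12}|0\rangle=-\tfrac12, \tag{A3}
$$

which hold for any labeling of the sites. The state $|2\rangle$ is the singlet of the two symmetric orbitals. The state $|4\rangle$ is a normalized singlet orthogonal to $s^\dagger_{13}s^\dagger_{24}|0\rangle$, so both of its diagonals are triplets. The operator $v^\dagger_\sigma(c^\dagger_{2\sigma'}+c^\dagger_{4\sigma'})$ is symmetric in $\sigma$ and $\sigma'$, so $v^\dagger_\sigma|2\rangle$ is the doublet with a triplet on $Y$. Explicitly,

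$$
v^\dagger_\sigma|2\rangle=\tfrac12\left[c^\dagger_{2\sigma}(s^\dagger_{14}+s^\dagger_{34})-c^\dagger_{4\sigma}(s^\dagger_{12}+s^\dagger_{23})\right]|0\rangle. \tag{A4}
$$

By Eq. (A3), its squared norm is $3/2$.

Next, $c_{r\uparrow}s^\dagger_{rr'}|0\rangle=c^\dagger_{r'\downarrow}|0\rangle/\sqrt2$ gives

$$
u_\uparrow|4\rangle=\tfrac1{\sqrt6}\left[c^\dagger_{2\downarrow}(s^\dagger_{14}+s^\dagger_{34})-c^\dagger_{4\downarrow}(s^\dagger_{12}+s^\dagger_{23})\right]|0\rangle=|3{\downarrow}\rangle. \tag{A5}
$$

A spin rotation gives $u_\downarrow|4\rangle=-|3{\uparrow}\rangle$. The operator $v^\dagger_\sigma$ annihilates $|3\sigma'\rangle$ and $|4\rangle$ because $Y$ is full. The operator $u_\sigma$ annihilates $|2\rangle$ and $|3\sigma'\rangle$ because the one molecule on $X$ is in the symmetric orbital.

Finally, $s^\dagger_{12}|2\rangle=s^\dagger_{34}|2\rangle=\frac12s^\dagger_{12}s^\dagger_{34}|0\rangle$, and likewise for the other two edges, while $s^\dagger_{13}|2\rangle=s^\dagger_{24}|2\rangle=0$. This gives the last line of Eq. (8) and the matrix elements used in Eq. (16).

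## Appendix B: Proof of the Gaps

Throughout this appendix, the shared weights in $F_{\alpha\sigma a}$ may carry arbitrary phases that depend on $\alpha$, $R$, and $a$. The estimates therefore also apply in the presence of a flux.

### 1. A Comparison Hamiltonian

Let $\Pi_R$ project onto the zero-energy space of $h_R$, and define on the full Fock space

$$
D=\sum_R(1-\Pi_R),\qquad\hat H=\sum_\alpha\hat H_\alpha,\qquad\hat H_\alpha=\sum_{\sigma,a}F^\dagger_{\alpha\sigma a}F_{\alpha\sigma a}.
$$

By Eq. (8), $v^\dagger_{R\sigma}=\sqrt{3/2}\,f_{R\sigma2}+v^\dagger_{R\sigma}(1-\Pi_R)$. Thus $\|F_{\alpha\sigma2}\Phi\|^2$ is at most a numerical constant times $\|A^\dagger_{\alpha\sigma}\Phi\|^2+\sum_{R\in\alpha}\|(1-\Pi_R)\Phi\|^2$. The same argument bounds $F_{\alpha\sigma4}$ in terms of $B$. Since $h_R\ge\Delta_h(1-\Pi_R)$, there is a numerical constant $c_1>0$ such that

$$
H\ge12c_1\mathcal E\,(\hat H+2D). \tag{B1}
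$$

The shared parts of the $F$ obey

$$
\sum_{\sigma,a}F^{{\rm s}\dagger}_{\alpha\sigma a}F^{\rm s}_{\alpha\sigma a}\le\sum_{\sigma,a}\{F^{{\rm s}\dagger}_{\alpha\sigma a},F^{\rm s}_{\alpha\sigma a}\}=2\lambda^2\sum_{R\in\alpha\text{ shared}}\Pi_R\le24\lambda^2. \tag{B2}
$$

Call a cell *regular* if its four private plaquettes have $\Pi_R=1$ and are in a permutation-symmetric state. Call it *irregular* on the orthogonal complement. The corresponding projectors and all the $\Pi_R$ commute with one another and with $\hat H$, $N_X$, $N_Y$, and the total spin. We may therefore fix their values. Let $I$ be the number of irregular cells and $K'=K-I$.

### 2. Regular Cells

Second quantization represents the symmetric states of the private plaquettes by two bosonic modes $b_{\alpha a}$ and two fermionic modes $d_{\alpha\sigma}$, with four particles in total. In this representation $F^{\rm p}_{\alpha\sigma a}=d^\dagger_{\alpha\sigma}b_{\alpha a}$, and the boson number $n^b_\alpha$ is at least 2.

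We enlarge the space to allow any total particle number in these modes, and set $\beta^\dagger_{\alpha a}=(n^b_\alpha)^{-1}b^\dagger_{\alpha a}$. The $\beta^\dagger$ commute with one another and satisfy $\sum_a\beta^\dagger_{\alpha a}\beta_{\alpha a}\le1$. For $j=(\alpha,\sigma)$ with $\alpha$ regular, define

$$
Z_j=\sum_a\beta^\dagger_{\alpha a}F^{\rm s}_{\alpha\sigma a},\qquad T_j=d^\dagger_j+Z_j,\qquad G_\alpha=\sum_\sigma T^\dagger_{\alpha\sigma}T_{\alpha\sigma},\qquad G=\sum_{\alpha\text{ regular}}G_\alpha. \tag{B3}
$$

On the physical space, $T_j=\sum_a\beta^\dagger_{\alpha a}F_{\alpha\sigma a}$, so $G_\alpha\le\hat H_\alpha$.

The operator $G$ conserves the total particle number in the modes of each cell. It thus splits into finite-dimensional blocks, one of which is the physical space. It also conserves $N'$, the number of $d$ fermions plus the number of odd shared plaquettes. Each $T_j$ raises $N'$ by one.

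The $Z_j$ anticommute with one another and with all $d$ and $d^\dagger$. Hence

$$
\{T_j,T_k\}=0,\qquad\{T^\dagger_k,T_j\}=\delta_{jk}+\{Z^\dagger_k,Z_j\}.
$$

For a given $j$, the last term is nonzero for at most 18 values of $k$, because the two cells must coincide or overlap. By Eq. (B2), its norm is at most $48\lambda^2$. As a matrix of operators it therefore has norm at most $864\lambda^2<1/2$.

We now use a commutator estimate of Bochner type, as in gap proofs for Markov processes [22]. Let $G\Phi=E\Phi$ with $\|\Phi\|=1$, and put $\xi_j=T_j\Phi$, so that $\sum_j\|\xi_j\|^2=E$. From $[G,T_j]=-\sum_k\{T^\dagger_k,T_j\}T_k$ we get

$$
\sum_j\langle\xi_j|(G-E)|\xi_j\rangle=-\sum_{j,k}\langle\xi_j|\{T^\dagger_k,T_j\}|\xi_k\rangle\le-\frac12\sum_j\|\xi_j\|^2. \tag{B4}
$$

If $E>0$, then $G$ has an eigenvalue at most $E-1/2$ with $N'$ larger by one. Since $G\ge0$, every positive eigenvalue is at least $1/2$. Repeating the step leads to a zero-energy state after at most $2E$ steps.

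In a zero-energy state of $G$, the component with the fewest odd shared plaquettes is annihilated by every $d^\dagger_j$. Such a state must have $N'\ge2K'$. It follows that

$$
G\ge\tfrac12(2K'-N'). \tag{B5}
$$

If a zero-energy state has $N'=2K'$, this component has all $d$ modes filled and no odd shared plaquette. When $I=D=0$, it is then a spin singlet. The map from the state to this component is injective and commutes with spin rotations, so the state itself is a singlet.

### 3. Irregular Cells

For an irregular cell, let $k$ be the number of odd private plaquettes and $D_\alpha$ the number of private plaquettes with $\Pi_R=0$. Put $\hat H^{\rm p}_\alpha=\sum_{\sigma,a}F^{{\rm p}\dagger}_{\alpha\sigma a}F^{\rm p}_{\alpha\sigma a}$, which commutes with $k$. Equation (B2) gives $\hat H_\alpha\ge\frac12\hat H^{\rm p}_\alpha-24\lambda^2$.

We claim that $\hat H^{\rm p}_\alpha\ge1$ if $D_\alpha=0$ and $k\le2$. For $k<2$, this follows from Eq. (11). For $k=2$, Eq. (11) reads

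$$
\hat H^{\rm p}_\alpha=4-\sum_{R<R'}\pi_{RR'}+\pi_{\rm odd}+\pi_{\rm even},
$$

where $\pi_{\rm odd}$ exchanges the two odd plaquettes and $\pi_{\rm even}$ the two even ones. The three operators on the right commute and have integer eigenvalues. By the Lemma, the eigenvalue zero occurs only on symmetric states, which are excluded here. This proves the claim.

Considering in turn $k\ge3$, $D_\alpha\ge1$, and the remaining case, we find $\frac12\hat H^{\rm p}_\alpha+D_\alpha+\frac16(k-2)\ge\frac16$. Since $24\lambda^2<1/12$,

$$
\hat H_\alpha+D_\alpha+\tfrac16(k-2)\ge\tfrac1{12}. \tag{B6}
$$

### 4. Completion of the Proof

Equation (B5) and $G\ge0$ imply $G+\frac16(N'-2K')\ge0$. Add Eq. (B6) for all irregular cells. A plaquette with $\Pi_R=0$ contributes at least $-2$ to $Q$, so $Q$ is at least the total number of odd plaquettes minus $2D$. We obtain

$$
\hat H+2D\ge\tfrac16(2K-Q)+\tfrac1{12}(I+D). \tag{B7}
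$$

With Eq. (B1), this gives $H\ge2\gamma(2K-Q)$. Since also $H\ge0$, we have $H_\gamma\ge\gamma|Q-2K|$. The ground states of $H_\gamma$ are thus the zero-energy states of $H$ with $Q=2K$, which were found in Sec. III C. An odd number of molecules requires odd $Q$, so it costs at least $\gamma$.

It remains to treat states with $Q=2K$ that are orthogonal to the singlets. If $I+D\ge1$, Eq. (B7) gives $\hat H+2D\ge1/12$. If $I=D=0$, such a state is orthogonal to the kernel of $G$, so $\langle\hat H\rangle\ge1/2$. In both cases, Eq. (B1) gives a mean energy of at least $\gamma$. ∎

## Appendix C: Proof of the Stiffness Bound

Here $C$ denotes constants that depend only on $\lambda$. The flux multiplies certain shared weights by $e^{-i\theta}$ in $F_{\alpha\sigma2}$ and by $e^{i\theta}$ in $F_{\alpha\sigma4}$, so Appendix B applies.

By Eq. (B1), it suffices to bound the lowest eigenvalue $E$ of $\hat H+2D$ at the populations of Result 1. If $E\ge1/12$, there is nothing to prove. Otherwise, Eq. (B7) shows that a normalized eigenvector $\Phi$ can be taken with $I=D=0$.

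### 1. Projection onto the Kernel of $G$

Let $\Phi_\tau=e^{-\tau G}\Phi$ and $\Xi=\lim_{\tau\to\infty}\Phi_\tau$. Since $G\le\hat H$ and the gap of $G$ is at least $1/2$,

$$
\|\Xi\|^2\ge1-2E\ge\tfrac56,\qquad\mathcal G(\tau)\equiv\langle\Phi_\tau|G|\Phi_\tau\rangle\le e^{-\tau}E.
$$

Put $\mathcal H(\tau)=\langle\Phi_\tau|\hat H|\Phi_\tau\rangle$. Its derivative is

$$
\mathcal H'=-2\sum_{\alpha,\alpha'}\mathrm{Re}\langle G_\alpha\Phi_\tau|\hat H_{\alpha'}\Phi_\tau\rangle.
$$

For disjoint cells, $G_\alpha$ and $\hat H_{\alpha'}$ commute and are nonnegative, so these terms cannot increase $\mathcal H$. The Cauchy–Schwarz inequality bounds the remaining terms, giving $\mathcal H'\le C\sqrt{\mathcal G\mathcal H}$. Integrating,

$$
\langle\Xi|\hat H|\Xi\rangle\le CE. \tag{C1}
$$

Like $\Phi$, the state $\Xi$ has $2K$ odd plaquettes and $m$ plaquettes in $|4\rangle$.

### 2. Local Exchange of Pseudospins

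The operator $\mathcal S=\exp(\sum_jZ_jd_j)$ preserves the physical space and satisfies $\mathcal Sd^\dagger_j\mathcal S^{-1}=T_j$. Hence $\mathcal S^{-1}\Xi$ has all $d$ modes filled, and so it has no odd shared plaquette.

We can write $\mathcal S=\prod_R\mathcal S_R$ as a product of commuting factors over the shared plaquettes. The operator $\mathcal S_R-1$ makes $R$ odd and moves its pseudospin to the bosonic modes of a cell containing $R$.

Fix two adjacent cells $\alpha$ and $\alpha'$. The flux can be gauged away on them and on the cells that overlap them. We understand $U_{RR'}$ in that gauge, so in the original gauge it carries the phase $e^{\pm2i\theta}$ when it moves a pair across the seam.

Let $\Lambda$ be the set of shared plaquettes of $\alpha\cup\alpha'$, and let $\mathcal S_\Lambda=\prod_{R\in\Lambda}\mathcal S_R$. Let $\Gamma_\Lambda$ project onto states with no odd plaquette in $\Lambda$ and two odd private plaquettes in each of the two cells. The product form gives $\Gamma_\Lambda\Xi=\prod_{R\notin\Lambda}\mathcal S_R\,\mathcal S^{-1}\Xi$, and thus

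$$
\Xi=\mathcal S_\Lambda\Gamma_\Lambda\Xi. \tag{C2}
$$

Let $\Omega$ project onto states invariant under all $U_{RR'}$ with $R,R'\in\alpha\cup\alpha'$. By the Lemma, $(1-\Omega)\Gamma_\Lambda$ annihilates the kernel of $\hat H_\alpha+\hat H_{\alpha'}$. These operators act on a fixed finite number of plaquettes, so

$$
\|(1-\Omega)\Gamma_\Lambda\Xi\|^2\le C\langle\Xi|\hat H_\alpha+\hat H_{\alpha'}|\Xi\rangle. \tag{C3}
$$

Each term of $\mathcal S_R-1$ either moves a pseudospin within $\alpha\cup\alpha'$ or removes it to a third cell. If the pseudospins in $\alpha\cup\alpha'$ were totally symmetric, those present afterward still are. Thus $(1-U_{RR'})\mathcal S_\Lambda\Omega\Gamma_\Lambda\Xi=0$.

Combining this with Eqs. (C1)–(C3) and $\|\mathcal S_\Lambda\|\le C$, and summing over adjacent cells, gives

$$
\sum_{\text{links }RR'}\|(1-U_{RR'})\Xi\|^2\le CE. \tag{C4}
$$

A *link* is any pair of plaquettes in the union of two adjacent cells.

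### 3. Exchange around the Torus

We finish with a path-counting argument of the kind used for exclusion processes [23]. The operators $U$ do not move odd plaquettes. We can therefore treat separately the component $\Xi_\omega$ for each set $\omega$ of odd positions. Every cell is regular, so we can select an even private plaquette in each. We also assign every plaquette to one cell containing it, nine to a cell.

Take two even plaquettes $R$ and $R'$ assigned to different columns of cells. Join them by two paths of links through the selected plaquettes of the intermediate cells. The first path runs right to the column of $R'$ and then up. The second runs left and then up.

Each path has at most $2L$ links. The exchange $U_{\rm path}$ of its endpoints is a product of link exchanges that uses each link at most twice. The triangle and Cauchy–Schwarz inequalities give

$$
\|(1-U_{\rm path})\Xi_\omega\|^2\le8L\sum_{\text{links in path}}\|(1-U_{\rm link})\Xi_\omega\|^2. \tag{C5}
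$$

Together the two paths wind once around the torus. Their exchanges agree when $R$ and $R'$ have the same pseudospin and differ by $e^{\pm2i\theta}$ otherwise. If $O_{RR'}$ projects onto opposite pseudospins, then

$$
\|(U_{\rm right}-U_{\rm left})\Xi_\omega\|^2=4\sin^2\theta\,\|O_{RR'}\Xi_\omega\|^2. \tag{C6}
$$

We sum Eq. (C6) over the pairs $R,R'$ and apply Eq. (C5) to both paths. A horizontal link fixes the row of $R$, and a vertical link fixes the column of $R'$, so each link is used by at most $CL^3$ pairs.

Every configuration has $m(P-m)$ pairs with opposite pseudospins. At most $9L\min(m,P-m)$ of them lie in a single column of cells. Since $P=7L^2$ and $L\ge6$, at least half of the pairs remain. Summing over $\omega$ and using Eq. (C4), we find

$$
2\sin^2\theta\;m(P-m)\,\|\Xi\|^2\le CL^4E.
$$

Because $m(P-m)=49L^4\nu(1-\nu)$ and $\|\Xi\|^2\ge5/6$, this gives $E\ge C^{-1}\nu(1-\nu)\sin^2\theta$. Equation (B1) then yields Eq. (18). ∎

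## References

[1] F. Chen, F. D. M. Haldane, and D. N. Sheng, arXiv:2311.15092.

[2] A. V. Gorshkov *et al.*, Phys. Rev. Lett. **107**, 115301 (2011); Phys. Rev. A **84**, 033619 (2011).

[3] A. N. Carroll *et al.*, Science **388**, 381 (2025).

[4] S. R. Manmana, M. Möller, R. Gezzi, and K. R. A. Hazzard, arXiv:1707.00343.

[5] K. A. Kuns, A. M. Rey, and A. V. Gorshkov, Phys. Rev. A **84**, 063639 (2011); arXiv:1110.5330.

[6] H. Yao, W.-F. Tsai, and S. A. Kivelson, Phys. Rev. B **76**, 161104(R) (2007); A. M. Rey *et al.*, Europhys. Lett. **87**, 60001 (2009).

[7] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962); Phys. Rev. Lett. **63**, 2144 (1989).

[8] F. H. L. Essler, V. E. Korepin, and K. Schoutens, Phys. Rev. Lett. **68**, 2960 (1992); L. Arrachea and A. A. Aligia, *ibid.* **73**, 2240 (1994); J. de Boer, V. E. Korepin, and A. Schadschneider, *ibid.* **74**, 789 (1995).

[9] S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. **71**, 4238 (1993).

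[10] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[11] A. Tanaka, arXiv:cond-mat/0309301.

[12] A. Tanaka, arXiv:cond-mat/0405548; arXiv:0704.3610.

[13] J. Herzog-Arbeitman, E. Khalaf, and Z. Han, arXiv:2608.27446.

[14] K. Slagle, arXiv:1906.06344.

[15] H. Oh, H. Yang, and Y.-H. Zhang, arXiv:2411.07292.

[16] U. Brandt and A. Giesekus, Phys. Rev. Lett. **68**, 2648 (1992).

[17] H. Tasaki, Phys. Rev. Lett. **70**, 3303 (1993); Phys. Rev. B **49**, 7763 (1994).

[18] A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).

[19] D. J. Scalapino and S. A. Trugman, Philos. Mag. B **74**, 607 (1996).

[20] N. Byers and C. N. Yang, Phys. Rev. Lett. **7**, 46 (1961).

[21] S. Hirthe *et al.*, Nature **613**, 463 (2023).

[22] A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. **232**, 222 (2006).

[23] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).
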